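\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\bt}{\mathbf{b}_\theta}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\wS}{\widehat{\Sigma}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Alexandrov-Fenchel inequalities without convexity]
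{Alexandrov-Fenchel inequalities for $k$-convex capillary hypersurfaces in the half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the sharp Alexandrov-Fenchel inequalities, with rigidity, for the quermassintegrals of star-shaped $k$-convex capillary hypersurfaces in the half-space, for every $k$ and every contact angle $\theta\in(0,\pi/2]$. This is the capillary version of a theorem of Guan and Li. The proof uses an inverse curvature flow in which curvature is measured by a metric that is stretched in a thin layer along the supporting hyperplane. For all $\theta\in(0,\pi)$, we also extend the capillary Alexandrov-Fenchel inequality for mixed volumes to a class of non-convex bodies.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$, and let $\Sigma$ be a smooth, compact, connected, embedded hypersurface whose interior lies in $\RR^{n+1}_+=\{x_{n+1}>0\}$ and whose boundary lies in $\p\RR^{n+1}_+$. Write $\wS$ for the compact region that it cuts off from the half-space, $\widehat{\p\Sigma}$ for the flat part of $\p\wS$, and $\nu$ for the outer unit normal of $\Sigma$. The hypersurface is \emph{capillary}, with contact angle $\theta\in(0,\pi)$, if $\nu_{n+1}=\cos\theta$ along $\p\Sigma$. Its quermassintegrals, introduced by Wang-Weng-Xia \cite{WWX1}, are $\V_{0,\theta}=|\wS|$, $\V_{1,\theta}=\frac1{n+1}(|\Sigma|-\cos\theta|\widehat{\p\Sigma}|)$ and
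\[
\V_{j+1,\theta}(\wS)=\frac1{n+1}\Big(\int_\Sigma H_j\,dA-\frac{\cos\theta\sin^j\theta}{n}\int_{\p\Sigma}H^{\p\Sigma}_{j-1}\,ds\Big),\qquad 1\le j\le n,
\]
where $H_j=\sigma_j/\binom nj$ is the normalized $j$-th symmetric function of the principal curvatures $\kappa$. The models are the spherical caps
\[
\cC_{\theta,r}=\{x\in\overline{\RR^{n+1}_+}:|x+r\cos\theta\,E|=r\},\qquad E=(0,\dots,0,1),
\]
and their horizontal translates. Put $\cC_\theta=\cC_{\theta,1}$ and $\bt=|\widehat{\cC_\theta}|$. The capillary Alexandrov-Fenchel inequalities are
\begin{equation}\label{AF}
\frac{\V_{j,\theta}(\wS)}{\bt}\ge\Big(\frac{\V_{l,\theta}(\wS)}{\bt}\Big)^{\frac{n+1-j}{n+1-l}},\qquad 0\le l<j\le n.
\end{equation}

The case $j=1$ is the capillary isoperimetric inequality. It needs no curvature assumption, and only caps attain equality \cite[Theorem 19.21]{Maggi}. For convex $\Sigma$ and $\theta\le\pi/2$, \eqref{AF} was proved in \cite{WWX1} for $j=n$, and by Hu-Wei-Yang-Zhou \cite{HWYZ} for all $j$. Mei-Wang-Weng-Xia \cite{MWWX} then treated convex $\Sigma$ for all $\theta\in(0,\pi)$, by means of an Alexandrov-Fenchel inequality with rigidity for mixed volumes of capillary convex bodies. Their theorem has an anisotropic version \cite{GaoLi}, and a description of the equality cases for arbitrary convex bodies has recently been announced in \cite{XZ}. All of these results assume convexity.

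For closed hypersurfaces much less is needed. Let $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}\subset\RR^n$. A hypersurface is \emph{$k$-convex} if $\kappa\in\overline{\Gamma_k}$ everywhere, and \emph{strictly $k$-convex} if $\kappa\in\Gamma_k$ everywhere. Using the flows of Gerhardt \cite{Ger} and Urbas \cite{Urb}, Guan-Li \cite{GL} proved the closed analogue of \eqref{AF} for $j\le k+1$ on star-shaped $k$-convex hypersurfaces. This leads to the following question, raised after \cite[Conjecture 1.5]{WWX1} and again in \cite{WWX2}.

\medskip
\noindent\textbf{Question.} \emph{Can convexity be replaced by $k$-convexity in \eqref{AF}?}
\medskip

For star-shaped hypersurfaces, the answer is known to be positive when $\theta=\pi/2$, by reflection and \cite{GL}, and when $k=1$, for all $\theta$, by \cite{WWX2}. An earlier arXiv version of \cite{WWX2} announced inequalities for general $k$, but the current version treats only $k=1$ and leaves the rest as a question. To our knowledge no proof is available for $k\ge2$ and $\theta\ne\pi/2$. Our main result covers all $k$ and all acute angles. We call $\Sigma$ \emph{star-shaped} if $\ip{x}{\nu}>0$ on $\Sigma$ after a horizontal translation.

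\begin{thm}\label{thm1}
Let $\theta\in(0,\pi/2]$ and $1\le k\le n-1$. Let $\Sigma$ be a star-shaped $k$-convex capillary hypersurface with contact angle $\theta$. Then \eqref{AF} holds for all $0\le l<j\le k+1$. Equality holds for one such pair if and only if $\Sigma$ is a spherical cap.
\end{thm}

Our second result holds for every angle and concerns mixed volumes. Let $\mathcal K_\theta$ be the class of capillary convex bodies whose curved boundary is smooth and positively curved. We regard their support functions as functions on $\Sph^n_\theta=\{y\in\Sph^n:y_{n+1}\ge\cos\theta\}$. Fix bodies $\KK=(K_3,\dots,K_{n+1})$ in $\mathcal K_\theta$. Define a positive definite tensor $Q^{ij}$ on $\Sph^n_\theta$ by
\[
Q^{ij}M_{ij}=Q(M,A[h_{K_3}],\dots,A[h_{K_{n+1}}]),\qquad A[\phi]=\nabla^2\phi+\phi\,g_{\Sph^n},
\]
where $Q$ is the mixed discriminant. If $\nu(\Sigma)\subset\Sph^n_\theta$ and $h$ is the second fundamental form of $\Sigma$, set $H_\KK=Q^{ij}(\nu)\operatorname{cof}(h)_{ij}$ and
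\[
V(\wS,K,\KK)=\frac1{n+1}\int_\Sigma h_K(\nu)H_\KK\,dA,\qquad
V(\wS,\wS,\KK)=\frac1{n+1}\int_\Sigma\ip x\nu H_\KK\,dA .
\]
For $\wS\in\mathcal K_\theta$ these are the usual mixed volumes, and all hypotheses of the next theorem hold automatically. So the theorem contains the inequality of \cite[Theorem 1.1]{MWWX}.

\begin{thm}\label{thm2}
Let $\theta\in(0,\pi)$. Let $\Sigma$ be a capillary hypersurface with contact angle $\theta$ such that $\wS$ is simply connected and $\nu(\Sigma)\subset\Sph^n_\theta$. Assume that $H_\KK\ge0$ and that at each point at most one principal curvature is negative. Then
\[
V(\wS,K,\KK)^2\ge V(\wS,\wS,\KK)\,V(K,K,\KK)\qquad\text{for all }K\in\mathcal K_\theta .
\]
In particular, \eqref{AF} holds for $(j,l)=(n,n-1)$ if $\Sigma$ is $(n-1)$-convex, $\wS$ is simply connected and $\nu(\Sigma)\subset\Sph^n_\theta$.
\end{thm}

We do not answer the Question completely. For $k\ge2$ we have not proved Theorem \ref{thm1} for obtuse angles (see Remark \ref{obtuse}), and we do not remove its star-shapedness assumption. To our knowledge the latter is open in general even for closed hypersurfaces; see \cite{FM,LL1,LL2} for recent progress when $k=n-1$.

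The natural tool for Theorem \ref{thm1} is the flow of \cite{WWX1}, whose normal speed before rescaling is $(1-\cos\theta\,\nu_{n+1})H_{k-1}/H_k$. The known boundary curvature estimates for it use convexity when $k\ge2$. We change the flow instead. In a thin conical layer along $\p\RR^{n+1}_+$, we compute the eigenvalues of $h$ with respect to a metric in which vertical lengths are multiplied by a large constant. In that metric the contact angle is nearly right, and a maximum principle with two weights bounds the curvature. The new flow need not preserve $k$-convexity, and the monotonicity of the quermassintegrals acquires errors. An algebraic inequality controls these errors by curvatures of the horizontal slices of order at most $k-1$. Those have bounded integrals, so the errors vanish with the width of the layer.

Theorem \ref{thm2} adapts the signed support function argument that Li-Li \cite{LL1} gave for closed $(n-1)$-convex spheres, and combines it with the spectral inequality of \cite{MWWX}.

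\medskip
\noindent\textbf{Organization of the paper.} Section \ref{sec2} collects facts on capillary hypersurfaces and curvature quotients, and introduces the stretched metric. Section \ref{sec3} contains the estimates for the flow. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec4} and \ref{sec5}.

\section{Capillary hypersurfaces and stretched curvatures}\label{sec2}

\subsection{Capillary hypersurfaces}
We write $x=(x',z)$ with $z=x_{n+1}$, and
\[
u=\ip x\nu,\qquad \ell=1-\cos\theta\,\nu_{n+1},\qquad \varrho=z/|x|.
\]
Let $\nabla$ be the connection of the induced metric $g$, and $\mu$ the outer conormal of $\p\Sigma$. The following identities do not require convexity; see \cite[Section 2]{WWX1} and the proof of \cite[Lemma 2.14]{MWWX}. For $1\le j\le n$,
\begin{equation}\label{mink}
(n+1)\V_{j,\theta}=\int_\Sigma \ell H_{j-1}\,dA=\int_\Sigma uH_j\,dA .
\end{equation}
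For a family of capillary hypersurfaces with normal speed $f$ and $0\le j\le n$,
\begin{equation}\label{var}
\frac d{dt}\V_{j,\theta}=\frac{n+1-j}{n+1}\int fH_j\,dA .
\end{equation}
Along $\p\Sigma$ the direction $\mu$ is principal. If $e_\alpha$ is a unit principal direction tangent to $\p\Sigma$, then
\begin{equation}\label{bdry}
\nabla_\mu h_{\alpha\alpha}=\cot\theta\,h_{\alpha\alpha}(h_{\mu\mu}-h_{\alpha\alpha}),\qquad
\nabla_\mu f=\cot\theta\,h_{\mu\mu}f .
\end{equation}

A star-shaped $\Sigma$ is a radial graph $|x|=e^\varphi$ over the closed upper hemisphere, with
\begin{equation}\label{graph}
h=u\,(g_{\Sph^n}+d\varphi\otimes d\varphi-\nabla_{\Sph^n}^2\varphi).
\end{equation}
The capillary condition becomes the oblique condition
\begin{equation}\label{bc}
-\p_E\varphi=\cot\theta\sqrt{1+|\nabla^\top\varphi|^2}
\end{equation}
on the equator, where $\nabla^\top$ is the gradient along the equator. Its linearization is $\nabla_\mu\dot\varphi=0$.

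\begin{lem}\label{strict}
A star-shaped $k$-convex capillary hypersurface is a $C^2$ limit of star-shaped, strictly $k$-convex capillary hypersurfaces with the same contact angle.
\end{lem}

\begin{proof}
Choose $\beta\in C_c^\infty(\RR^n)$ equal to $2\ip x\mu/\sin\theta$ on $\p\Sigma$, and put
\[
\chi=|x|^2+\delta\beta(x')\sin(z/\delta)+\Lambda z^2 .
\]
Then $\nabla_\mu\chi=0$ on $\p\Sigma$. Moreover $D^2\chi\ge I$ if $\delta$ is small and then $\Lambda$ is large. The function $\varphi-t\chi|_\Sigma$ satisfies \eqref{bc} up to $O(t^2)$. We restore \eqref{bc} by adding a function of size $O(t^2)$ in $C^3$ that vanishes on the equator. Then we apply the map $x\mapsto x-t\Lambda'(\nu-\cos\theta E)$, which preserves normals and capillarity. In suitable orthonormal frames the resulting second fundamental form is $h+t\dot h+O(t^2)$, where
\[
\dot h=u\nabla^2\chi+d\chi\otimes du+du\otimes d\chi+\chi h+\Lambda'h^2 .
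\]
Since $\nabla^2\chi=D^2\chi-(\p_\nu\chi)h$ and $du=h(x^T,\cdot)$, we have
\[
\dot h(\xi,\xi)\ge u|\xi|^2-C|\xi||h\xi|+\Lambda'|h\xi|^2 .
\]
Thus $\dot h$ is positive definite for large $\Lambda'$, and the claim follows for small $t>0$.
\end{proof}

\subsection{Curvature quotients}
Fix $1\le k\le n-1$. For $\la\in\Gamma_k$ set
\[
F=\frac{H_k}{H_{k-1}},\quad F^i=\p_iF,\quad \cA=\sum_iF^i\la_i^2,\quad \cD=FH_k-H_{k+1},\quad S_i=\sigma_{k-1}(\la|i),
\]
where $(\la|i)\in\Gamma_{k-1}$ is $\la$ with the $i$-th entry deleted. It is well known that $F$ is concave, also as a function of symmetric matrices, and that
\begin{equation}\label{Fstd}
F^i>0,\quad \sum_iF^i\le k,\quad \sum_iF^i\la_i=F,\quad \cD\ge0,\quad \cA=F^2+(n-k)\frac{\cD}{H_{k-1}} .
\end{equation}

\begin{lem}\label{alg}
There are $c,C>0$, depending only on $n$, such that the following hold on $\Gamma_k$.
\begin{enumerate}
\item If $\la_i$ is a largest entry of $\la$, then $\cA\le CF^i\la_i^2$.
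\item If $\la_i\le0$, then $F^i\ge c$.
\item $\la_i(\p_iH_{k+1}-F\p_iH_k)\le CF^2S_i$ for each $i$.
\item $\la_i(\p_iH_k-F\p_iH_{k-1})\ge-C(FS_i+\sqrt{S_i\cD})$ for each $i$.
\item $F^{k-1}\le H_{k-1}\le F^{k-1}+CF^{-2}\cD$. If $\cD=0$, then all the $\la_i$ are equal.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\la_I=\prod_{m\in I}\la_m$. Up to a positive constant factor, $\sigma_{k-1}^2F^i$ equals
\[
\sigma_{k-1}(\la|i)^2-\sigma_k(\la|i)\sigma_{k-2}(\la|i)=\sum_{I,J}\frac{\la_I\la_J}{1+|I\setminus J|},
\]
where $I,J$ run over the $(k-1)$-element sets not containing $i$. Indeed, a monomial with $2m$ simple factors has coefficient $\binom{2m}m-\binom{2m}{m+1}=\frac1{m+1}\binom{2m}m$ on both sides. The matrix
\[
(1+|I\setminus J|)^{-1}=\int_0^1t^{|\mathbf 1_I-\mathbf 1_J|^2/2}\,dt
\]
is positive definite, since Gaussian kernels are. Hence
\begin{equation}\label{comp}
c\sum_{|I|=k-1,\ i\notin I}\la_I^2\ \le\ \sigma_{k-1}^2F^i\ \le\ C\sum_{|I|=k-1,\ i\notin I}\la_I^2 .
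\end{equation}
If $\la_i$ is largest, then $|\la_m|\le n\la_i$ for all $m$, because $\sigma_1>0$. So $\sum_{|I|=k}\la_I^2$ is bounded by a constant times its terms with $i\in I$, and \eqref{comp} gives (1).

If $\la_i\le0$, then $S_i=\sigma_{k-1}-\la_i\sigma_{k-2}(\la|i)\ge\sigma_{k-1}$. By \eqref{comp}, $\sigma_{k-1}^2F^i\ge cS_i^2$, which gives (2). The left side of (4) is $H_{k-1}F^i\la_i$. It is negative only if $\la_i<0$. In that case (4) follows from $\sigma_{k-1}\le S_i$, from $F^i|\la_i|\le\sqrt{k\cA}$, and from \eqref{Fstd}.

For (3), let $H'_j$ be the normalized symmetric functions of $(\la|i)$, and let $\rho=H'_k/H'_{k-1}$. Since $nH_j=j\la_iH'_{j-1}+(n-j)H'_j$, the left side of (3) is
\[
\tfrac1nH'_{k-1}\,\la_i\big((k+1)\rho-kF\big).
\]
It suffices to show that $|\la_i|+|\rho|\le CF$ whenever this is positive. If $\la_i<0$, positivity gives $\rho<F$, while $H_k>0$ gives $k|\la_i|<(n-k)\rho$. If $\la_i>0$, positivity gives $\rho>0$ and the first inequality in
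\[
\frac{k+1}k>\frac F\rho\ge\frac{k\la_i+(n-k)\rho}{(k-1)\la_i+(n-k+1)\rho}\ge\frac12 .
\]
The second one is Newton's inequality $H'_{k-2}H'_k\le (H'_{k-1})^2$, and is an identity for $k=1$. It follows that $\rho\le2F$ and $\la_i<(n+1)\rho$.

For (5), put $\delta_j=1-H_{j-1}H_{j+1}/H_j^2$. Then $0\le\delta_j<1$ for $1\le j<k$, and $\delta_k=\cD/(F^2H_{k-1})$. For $1\le j<k$ the cubic $H_{j-1}t^3+3H_jt^2+3H_{j+1}t+H_{j+2}$ has only real roots. As in \cite{Rosset}, the sign of its discriminant gives
\[
4\delta_j\delta_{j+1}\ge\big(\delta_j+(1-\delta_j)\delta_{j+1}\big)^2\ge\delta_j^2 .
\]
So $\delta_j\le4\delta_{j+1}$, and $F^{k-1}/H_{k-1}=\prod_{j<k}(1-\delta_j)^j$ lies in $[1-C\delta_k,1]$. This proves the inequalities in (5). If $\cD=0$, then $\delta_1=0$, so all entries are equal.
\end{proof}

\subsection{The stretched metric}
Fix a smooth function $\chi_0:\RR\to[0,1]$ equal to $0$ on $(-\infty,2]$ and to $1$ on $[3,\infty)$. For $\tau\in(0,1)$ and small $\eps>0$ define, on $\overline{\RR^{n+1}_+}\setminus\{0\}$,
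\[
G=|dx|^2+a(\varrho)\,dz^2,\qquad a(\varrho)=(\tau^{-2}-1)\,\chi_0\Big(\frac{\log\varrho}{\log\eps}\Big).
\]
Thus $G$ is Euclidean where $\varrho\ge\eps^2$, and $G=|dx'|^2+\tau^{-2}dz^2$ where $\varrho\le\eps^3$. The \emph{stretched curvatures} $\la$ of a hypersurface are the eigenvalues of its \emph{Euclidean} second fundamental form $h$ with respect to the restriction of $G$. They agree with $\kappa$ where $a=0$.

\begin{lem}\label{rank}
At a point with $\nabla z\neq0$, let $b=a|\nabla z|^2$, and let $\hat\sigma_j$ be $\sigma_j$ of the restriction of $h$ to $T\Sigma\cap\ker dz$. There are $\omega_i\ge0$ with $\sum_i\omega_i=1$ such that, for all $j$,
\[
\hat\sigma_j=\sum_i\omega_i\sigma_j(\la|i),\qquad
\sigma_j(\kappa)=\sigma_j(\la)+b\sum_i\omega_i\la_i\p_i\sigma_j(\la)=(1+b)\sigma_j(\la)-b\hat\sigma_j .
\]
\end{lem}

\begin{proof}
Use a $G$-orthonormal frame in which $h=\operatorname{diag}(\la)$. Let $v$ be a $G$-unit normal to $T\Sigma\cap\ker dz$ in $T\Sigma$, and put $\omega_i=v_i^2$. Since $G=g$ on $\ker dz$, the first identity is the usual formula for the restriction of a quadratic form to a hyperplane. In this frame $g^{-1}=I+b\,v\otimes v$. So $g^{-1}h$ is a rank-one perturbation of $h$. The second identity follows because $\sigma_j$ is affine in rank-one directions.
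\end{proof}

From now on, $o(1)$ refers to $\eps\to0$ with all other parameters fixed.

\begin{lem}\label{initial}
Let $\Sigma$ be a star-shaped, strictly $k$-convex capillary hypersurface, and fix $\tau$. There are capillary hypersurfaces $\Sigma^\eps$, bounded in $C^2$ and converging to $\Sigma$ in $C^1$, whose quermassintegrals converge to those of $\Sigma$ and whose stretched curvatures satisfy
\[
\la\in\Gamma_k,\qquad F(\la)\ge\min_\Sigma F(\kappa)-o(1).
\]
\end{lem}

\begin{proof}
Let $\zeta$ be smooth and convex, equal to $s^2$ on $[0,1]$ and affine on $[2,\infty)$. Put $\varphi^\eps=\varphi-\Lambda\eps^2\zeta(\varrho/\eps)$. This satisfies \eqref{bc}, and by \eqref{graph},
\[
h^\eps=h+\Lambda u\,\zeta''(\varrho/\eps)\,d\varrho\otimes d\varrho+o(1).
\]
The quermassintegrals converge by \eqref{mink} and bounded convergence. The claims on $\la$ are clear where $a=0$.

Where $a\ne0$, we have $\zeta''=2$ and $d\varrho=dz/|x|+o(1)$. Take a $G$-orthonormal frame whose first $n-1$ vectors are horizontal. Since $\mu$ is principal, the matrix of $h^\eps$ is block diagonal up to $o(1)$. Its blocks are $(h_{\alpha\beta})$ and a number that is at least $(h_{\mu\mu}+c\Lambda)/(1+b)$, with $h$ evaluated at a nearest point of $\p\Sigma$. For large $\Lambda=\Lambda(\Sigma,\tau)$ this number exceeds $h_{\mu\mu}$. The claims follow from the monotonicity of $F$.
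\end{proof}

\section{The stretched inverse curvature flow}\label{sec3}

In this section $\theta\in(0,\pi/2)$, and $\Sigma$ is star-shaped and strictly $k$-convex. We move $\Sigma_0=\Sigma^\eps$ through capillary hypersurfaces $\Sigma_t$ with $\la\in\Gamma_k$, at normal speed $\ell/F(\la)$. Equivalently,
\begin{equation}\label{flow}
\p_t\varphi=\frac{\ell}{uF(\la)},
\end{equation}
with the boundary condition \eqref{bc}. The equation is parabolic and convex in the second derivatives of $\varphi$. It is invariant under dilations and under rotations about the vertical axis.

\begin{prop}\label{exist}
There are $\tau\in(0,1)$ and $C>0$, depending only on $\Sigma$, with the following property. For every $T\ge1$ and all sufficiently small $\eps$, the flow exists on $[0,T]$ and satisfies
\begin{equation}\label{bounds}
C^{-1}e^t\le u\le|x|\le Ce^t,\qquad C^{-1}\le e^tF(\la)\le C .
\end{equation}
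\end{prop}

We use the standard theory of fully nonlinear parabolic equations with oblique boundary conditions \cite{Dong}, \cite[Chapter XIV]{Lie}, in the same way as \cite{WWX1}. There is a short-time solution of class $C^{2+\alpha,1+\alpha/2}$, which is smooth for $t>0$. It can be continued as long as $\varphi$ stays bounded in $C^2$ and $\la$ stays in a compact subset of $\Gamma_k$.

In the next three lemmas we consider a solution on $[0,t_1]$ with $t_1\le T$. We take $\eps$ small depending on $\Sigma,\tau,T$, but not on $t_1$. The parameter $\tau$ is chosen in Lemma \ref{C2}.

\subsection{Height, speed and gradient estimates}

\begin{lem}\label{C0}
There are $r_1,r_2,M>0$, independent of $\tau,T,\eps$, such that $r_1e^t\le|x|\le r_2e^t$ on $\Sigma_t$, and $e^t\ell/u\le M$ on $\Sigma_0$ and on $\p\Sigma_t$. Moreover $C^{-1}\le\p_t\varphi\le C$ with $C=C(\Sigma,\tau)$.
\end{lem}

\begin{proof}
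On $\cC_{\theta,r}$ we have $u=r\ell$, and $0<\la_i\le1/r$ because $G\ge g$. So $re^t\cC_\theta$ is a subsolution. By Lemma \ref{initial}, applied to $\cC_\theta$, the family $re^{(1+1/T)t}\cC_\theta^\eps$ is a supersolution for small $\eps$. The comparison principle gives the bounds on $|x|$.

Let $X$ generate a rotation about the vertical axis. By invariance, $\p_t\varphi$ and $X\varphi$ solve a linear parabolic equation without zeroth order term, with a homogeneous oblique boundary condition. So each stays between the extremes of its initial values. This bounds $\p_t\varphi$. It also bounds $\nabla^\top\varphi$ on the equator, independently of $\tau$, and then \eqref{bc} bounds the full gradient there. Hence $u\ge c|x|$ on $\p\Sigma_t$. The bound on $\Sigma_0$ follows from the $C^1$ convergence in Lemma \ref{initial}.
\end{proof}

We next estimate $\ell/u$, as in \cite{WWX2}. An additional weight is needed, because the derivative of $a$ is unbounded as $\eps\to0$.

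\begin{lem}\label{C1}
We have $e^t\ell/u<2M$. In particular $u\ge4c_1e^t$, with $c_1>0$ independent of $\tau,T,\eps$, and \eqref{bounds} holds with $C=C(\Sigma,\tau)$.
\end{lem}

\begin{proof}
By continuity we may assume that $e^t\ell/u\le2M$ on $[0,t_1]$. Then \eqref{bounds} holds there, by Lemma \ref{C0} and \eqref{flow}. In this proof, constants may depend on $\Sigma$ and $\tau$. Put
\[
\psi(\varrho)=|\log\eps|^{-3/2}\,\Psi\Big(\frac{\varrho+\eps^3}{\eps}\Big),\qquad
\Psi(s)=\int_s^\infty\frac{(1-r)_+^2}{r}\,dr .
\]
Then $\psi$ is $C^2$, convex and nonincreasing, and it vanishes for $\varrho\ge\eps$. We have $\Psi''=(1-s^2)_+/s^2$. Also $a'$ is supported in $[\eps^3,\eps^2]$, where $|a'|\le C/(\varrho|\log\eps|)$. Consequently
\begin{equation}\label{psi}
0\le\psi\le o(1),\qquad \varrho(|a'|+|\psi'|)\le o(1),\qquad a'^2+\psi'^2\le o(1)\psi'',\qquad |\psi'|\le\eps\psi'' .
\end{equation}
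Let $\delta=1/(4T)$ and
\[
\Theta=\log(\ell/u)+\psi(\varrho)+(1-\delta)t .
\]
If $\Theta$ attains its maximum on the parabolic boundary, then $e^t\ell/u\le Me^{1/4+o(1)}<2M$. Suppose instead that the maximum is attained at an interior point with $t>0$. After a dilation, $|x|$, $u$ and $F$ are comparable to $1$ at that time.

Parametrize the flow by $\p_tx=(\ell/F)\nu$. At the point, take a $G$-orthonormal frame $e_i$ with $h=\operatorname{diag}(\la)$, and denote derivatives along $e_i$ by the index $i$. Since $\nabla^2z=-\nu_{n+1}h$,
\[
\nabla F=\sum_iF^i\big((\nabla h)_{ii}-\la_iz_i^2\nabla a+2a\nu_{n+1}\la_iz_i\nabla_i\nu\big).
\]
Set $\alpha=\ell/F^2$ and
\[
\cB=\sum_iF^i|\nabla_i\nu|^2,\quad \Xi=\sum_iF^i\varrho_i^2,\quad
\beta=\sum_iF^i\la_iz_i^2,\quad Y=2\alpha a\nu_{n+1}\sum_iF^i\la_iz_ie_i .
\]
As $|e_i|\le1$, we have $\cB\ge\cA\ge F^2$. Consider the operator
\[
\cL=\p_t-\alpha\sum_iF^i\nabla^2_{ii}-\frac{\cos\theta}F\nabla_{E^T}-\nabla_Y .
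\]
From $\p_t\nu=-\nabla(\ell/F)$ and the Codazzi equations we get
\[
\cL\nu=\alpha\cB\nu-\alpha\beta\nabla a,\qquad \cL x=F^{-1}W-Y,\qquad\text{where }W=(1+\ell)\nu-\cos\theta E .
\]
Hence $\cL u=\alpha\cB u-\alpha\beta\ip{\nabla a}x$ and $\cL\ell=\alpha\cB(\ell-1)+\alpha\beta\cos\theta\ip{\nabla a}E$. The vector
\[
V=\frac xu-\frac{\nu-\cos\theta E}\ell
\]
is tangent to $\Sigma_t$, and $d\log(\ell/u)=-h(V,\cdot)$. At the maximum we therefore have
\begin{equation}\label{crit}
\nabla\log u=\nabla\log\ell+\psi'\nabla\varrho,\qquad\text{that is,}\qquad \la_iV^i=\psi'\varrho_i\ \text{ for each }i .
\end{equation}
It follows that
\begin{align*}
\cL\log\frac\ell u&=-\frac{\cB}{F^2}+\alpha\beta\ip{\nabla a}V+\alpha\sum_iF^i\big((\log\ell)_i^2-(\log u)_i^2\big)\\
&\le-\frac\cB{F^2}+C|a'||\beta|+C|\psi'|\sqrt{\cB\,\Xi},\\
\cL\psi&=\psi'\Big(\ip{D\varrho}{F^{-1}W-Y}-\alpha\sum_iF^iD^2\varrho(e_i,e_i)\Big)-\alpha\psi''\Xi .
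\end{align*}
Differentiating $z=\varrho|x|$ once and twice, and using the Cauchy-Schwarz inequality, we find
\[
|\beta|+|Y|+\Big|\sum_iF^iD^2\varrho(e_i,e_i)\Big|\le C\sqrt\cB\,(\sqrt\Xi+\varrho).
\]
By \eqref{psi}, for small $\eps$,
\[
C(|a'|+|\psi'|)\sqrt\cB\,(\sqrt\Xi+\varrho)\le\frac\delta2\,\frac{\cB}{F^2}+\frac\alpha2\psi''\Xi .
\]
Since $\cB\ge F^2$, we arrive at
\begin{equation}\label{last}
0\le\cL\Theta\le-\frac\delta2-\frac\alpha2\psi''\Xi+\frac{\psi'}F\ip{D\varrho}W .
\end{equation}

This forces $\psi'<0$ and $\ip{D\varrho}W<0$. Thus $\varrho\le\eps$ and $D\varrho=E/|x|+O(\eps)$, so $(1+\ell)\nu_{n+1}\le\cos\theta+C\eps$. Since $\cos\theta>0$, we get $\nu_{n+1}\le\cos\theta-c$, and therefore
\[
\sum_iV^i\varrho_i=\frac{\cos\theta-\nu_{n+1}}{\ell|x|}+O(\eps)\ge c .
\]
So $V^i\varrho_i\ge c$ for some $i$. For this index $|\varrho_i|\ge c$, and $\la_i<0$ by \eqref{crit}. Lemma \ref{alg}(2) gives $\Xi\ge c$. But then $|\psi'|\le\eps\psi''$ makes the right side of \eqref{last} negative for small $\eps$, a contradiction.
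\end{proof}

\subsection{Curvature estimate}

\begin{lem}\label{C2}
If $\tau$ is small, depending only on $\Sigma$, then $|\la|\le C(\Sigma,\tau,T,\eps)$.
\end{lem}

\begin{proof}
For $y\in\RR^{n+1}\setminus\{0\}$ put $\ell(y)=|y|-\cos\theta\,y_{n+1}$ and
\[
N(y)=\sqrt{|y|\ell(y)},\qquad q_0=\ip xy-c_1e^t\ell(y),\qquad q_1=q_0-\frac{c_1e^t}2(y_{n+1}-\cos\theta|y|).
\]
These functions are homogeneous of degree one in $y$. On $\Sph^n$, the eigenvalues of $A[N]$ are
\[
\frac{3\ell^2+\sin^2\theta}{4\ell^{3/2}}\qquad\text{and}\qquad\frac{1+\ell}{2\ell^{1/2}} .
\]
So $N$ is uniformly convex in non-radial directions. Each $q_\iota$ is a linear function minus a positive multiple of $|y|$, so it is uniformly concave in these directions. By Lemma \ref{C1}, $q_\iota\ge c_1e^t$ at $y=\nu$. Consider the maximum of
\begin{equation}\label{test}
\frac{h(\xi,\xi)}{G(\xi,\xi)\,q_\iota(x,\nu,t)}
\end{equation}
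over $t\in[0,t_1]$, nonzero $\xi\in T\Sigma_t$ and $\iota\in\{0,1\}$. Since $\sigma_1(\la)>0$, it suffices to bound this maximum. We may assume that it is attained at a point $x_0$ with $t>0$.

Let $\bn$ be the outer $G$-unit normal at $x_0$, and let $y$ be the multiple of $\nu$ with $\ip y\bn=1$. Then $1\le|y|\le\tau^{-1}$. In the rest of this proof, $\la$ denotes the eigenvalues of $|y|h$ with respect to $G$, and $F,\cA$ are evaluated at these.

\medskip
\noindent\emph{Case 1: $x_0\in\p\Sigma_t$.} Near $x_0$ the metric $G$ is constant. In this Euclidean structure, $\Sigma_t$ is capillary with an angle $\vartheta$ given by $\cot\vartheta=\tau\cot\theta>0$. Define $\bn$ and $y$ as above at all nearby points. Then $B=|y|h$ is the second fundamental form with respect to $G$, and the $G$-normal speed is $|y|\ell(y)/F$. In this case, $\nabla$ is the connection induced by $G$.

Let $\eta$ be the outer $G$-unit conormal. Let $\la_n$ be its eigenvalue, and let $\la_\alpha$, $\alpha<n$, be the other eigenvalues. From $\nabla_\eta\bn=\la_n\eta$ we obtain
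\begin{equation}\label{dy}
\nabla_\eta y=\la_n\Big(\cot\vartheta\,y-\frac E{\tau\sin\vartheta}\Big).
\end{equation}
On $\p\Sigma_t$ we have $z=0$ and $y_{n+1}=\cos\theta|y|$. Hence $q_0=q_1\le\ip xy\le r_2e^t$, and
\begin{equation}\label{dq}
\nabla_\eta\log\ell(y)=\nabla_\eta\log q_0=\la_n\cot\vartheta,\qquad
\nabla_\eta\log q_1=\la_n\Big(\cot\vartheta+\frac{c_1e^t\sin^2\theta}{2\tau q_1\sin\vartheta}\Big).
\end{equation}
Because $q_0=q_1$ at $x_0$, the maximum is attained for \emph{both} values of $\iota$. So $\nabla_\eta\log(B_{ii}/q_\iota)\ge0$ for $\iota=0,1$, whenever $\la_i$ is a largest eigenvalue.

If some $\la_\alpha$ is largest, then \eqref{bdry} and \eqref{dq} give the contradiction
\begin{equation}\label{tang}
\nabla_\eta\log(B_{\alpha\alpha}/q_0)=-\la_\alpha\cot\vartheta<0 .
\end{equation}
So $\la_n$ is largest, and in particular positive. The second identity in \eqref{bdry}, applied to the $G$-normal speed, together with \eqref{dq} and \eqref{dy}, gives
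\[
\nabla_\eta\log F=\nabla_\eta\log|y|\le\la_n\cot\vartheta .
\]
The first identity in \eqref{bdry} gives $\nabla_\eta F=F^n\nabla_\eta B_{nn}+\cot\vartheta\,(\la_nF-\cA)$. Thus $F^n\nabla_\eta B_{nn}\le\cA\cot\vartheta$. By Lemma \ref{alg}(1) and \eqref{dq},
\[
\nabla_\eta\log\frac{B_{nn}}{q_1}\le\la_n\Big(C(n)\,\tau\cot\theta-\frac{c_1\sin^2\theta}{2\tau r_2}\Big).
\]
Since $c_1$ and $r_2$ do not depend on $\tau$ or $T$, we can fix $\tau=\tau(\Sigma)$ so that the right side is negative. Then Case 1 does not occur.

\medskip
\noindent\emph{Case 2: $x_0$ is an interior point.} Here constants may depend on $T$ and $\eps$. Let $e_1,\dots,e_n$ be $G$-orthonormal eigenvectors at $x_0$, with $\la_1$ largest. Note that $\la_1\ge c$, $\cA\ge c$ and $|\la_i|\le n\la_1$. Write $\Sigma_t$ locally as a graph
\[
x=x_0+\sum_is_ie_i-w(s,t)\,\bn,
\]
where $\bn$ is now a fixed vector. Define $y=y(Dw)$ by $\ip y\bn=1$ and $\ip y{e_i}=w_i$. This vector is affine in $Dw$ and normal to the graph, and $|y|h_{ij}=w_{ij}$. The metric induced by $G$ is a smooth matrix $\gamma(s,w,Dw)$ with $\gamma(0,0,p)=I+p\otimes p$. With $R=\gamma^{-1/2}$, the flow reads
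\begin{equation}\label{local}
-w_t=\frac{N(y)^2}{F(R\,D^2w\,R)} .
\end{equation}
At the point, $w=0$, $Dw=0$, $w_t=O(1)$ and $D^2w=\operatorname{diag}(\la)$. The total derivatives of $R$ there satisfy
\[
\p_mR=O(1),\qquad \p_{11}R_{ij}=-\la_1^2\delta_{i1}\delta_{j1}+O(\la_1).
\]
Let $J$ be the constant symmetric matrix $\p_1R|_{x_0}$. Put $\alpha=N^2/F^2$ and
\[
\cP=\p_t-\alpha\sum_iF^i\p_{ii}+F^{-1}\sum_i(N^2)_{p_i}\p_i .
\]
Differentiating \eqref{local} once gives
\begin{equation}\label{once}
\cP w_m=2\alpha\sum_iF^i\la_i\,\p_mR_{ii}=O(\sqrt\cA).
\end{equation}
For the second derivative we use $\p_{11}(N^2/F)\ge2NF^{-1}\p_{11}N-\alpha\,\p_{11}F$. Here
\[
\p_{11}N\ge c\la_1^2+\sum_iN_{p_i}w_{11i}
\]
by the convexity of $N$. By the concavity of $F$,
\[
\p_{11}F\le\sum_iF^iw_{11ii}+4\sum_{i,j}F^iJ_{ij}w_{1ij}-2F^1\la_1^3+C\la_1\sqrt\cA .
\]
To cancel the third derivatives, set $\xi=e_1+Js$ and $U=D^2w(\xi,\xi)$. Then
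\[
U_t=w_{11t},\qquad U_i=w_{11i}+O(\la_1),\qquad U_{ii}=w_{11ii}+4\sum_jJ_{ij}w_{1ij}+O(\la_1).
\]
Combining these formulas, we obtain
\begin{equation}\label{PU}
\cP U/U\le-c\la_1-2\alpha F^1\la_1^2+C\sqrt\cA .
\end{equation}
The function $Z=\gamma(\xi,\xi)\,q_\iota(x,y,t)$ is smooth in $(s,t,w,Dw)$. At the point it satisfies $Z_{p_ip_i}/Z\le2\delta_{i1}-c$, by the concavity of $q_\iota$. The chain rule and \eqref{once} give
\begin{equation}\label{PZ}
\cP Z/Z\ge c\cA-2\alpha F^1\la_1^2-C\sqrt\cA .
\end{equation}
By homogeneity, $U/Z$ is the quotient \eqref{test}. So it has a maximum at the point, and $\cP U/U\ge\cP Z/Z$. Now \eqref{PU} and \eqref{PZ} yield $c\la_1+c\cA\le C\sqrt\cA$. Hence $\la_1\le C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
Fix $\tau$ as in Lemma \ref{C2}. The three lemmas bound $\varphi$ in $C^2$, uniformly in $t_1\le T$, and give \eqref{bounds}. Since $H_j(\la)\ge F^j$ for $j\le k$, the vector $\la$ stays in a compact subset of $\Gamma_k$. So the solution extends to $[0,T]$.
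\end{proof}

\begin{rem}\label{obtuse}
For $\theta>\pi/2$ the sign in \eqref{tang} is reversed. A weight depending on $\nu$ contributes only a multiple of $\la_n$ at the boundary, and this need not dominate $\la_\alpha$. So the argument does not extend to obtuse angles, however small $\tau$ is.
\end{rem}

\section{The Alexandrov-Fenchel inequalities for quermassintegrals}\label{sec4}

We keep the setting of Proposition \ref{exist}. All quantities and integrals now refer to the rescaled hypersurfaces $e^{-t}\Sigma_t$. Constants depend only on $\Sigma$, and not on $T$ or $\eps$. The functions $F$ and $\cD$ are evaluated at the stretched curvatures $\la$. Put
\[
v_j(t)=\V_{j,\theta}(e^{-t}\wS_t),\qquad m_j(t)=\frac1{n+1}\int\ell F^{j-1}dA,\qquad I(t)=\int\cD\,dA .
\]
By \eqref{bounds}, the area, $v_0$ and the $m_j$ lie between positive constants. Also $m_1=v_1$.

\begin{lem}\label{mono}
On $(0,T]$ we have
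\begin{gather}
v_{k+1}'\le-cI+C\eps,\qquad v_k'\ge-C\sqrt\eps,\qquad v_0'=(n+1)(m_0-v_0),\label{ode}\\
v_{k+1}\ge m_{k+1}-C\sqrt\eps,\qquad v_k\le m_k+C(I+\eps).\label{mom}
\end{gather}
\end{lem}

\begin{proof}
The support of $a$ lies in the layer $\mathcal N=\{z\le r_2\eps\}$. There $\ip{x'}{\nu'}=u-z\nu_{n+1}\ge c$. So $|\nabla z|\ge c$ in $\mathcal N$, and each horizontal slice of $\mathcal N$ is a closed hypersurface in $\RR^n$ whose support function $\hat u$ lies in $[c,r_2]$. Its principal curvatures $\hat\kappa$ satisfy $\hat\sigma_j=|\nabla z|^j\sigma_j(\hat\kappa)$. For $j\le k-1$ this is positive, by Lemma \ref{rank}.

On a slice, $\int\hat u$ is $n$ times the enclosed volume, so it is bounded. The Minkowski formulas $j\int\hat u\,\sigma_j(\hat\kappa)=(n-j)\int\sigma_{j-1}(\hat\kappa)$ then bound $\int\sigma_j(\hat\kappa)$ successively for $j=0,\dots,k-1$. By the coarea formula,
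\begin{equation}\label{E}
\int\cE\,dA\le C\eps,\qquad\text{where }\ \cE=\mathbf 1_{\mathcal N}\sum_{j=0}^{k-1}\hat\sigma_j\ \ge\mathbf 1_{\mathcal N}.
\end{equation}
Lemma \ref{rank} and Lemma \ref{alg}(3),(4) give the pointwise inequalities
\begin{align}
H_{k+1}(\kappa)-FH_k(\kappa)&\le-\cD+C\cE,\label{pa}\\
H_k(\kappa)-FH_{k-1}(\kappa)&\ge-C(\cE+\sqrt{\cE\cD}),\label{pb}\\
H_j(\la)-C\cE\le H_j(\kappa)&\le(1+C\mathbf 1_{\mathcal N})H_j(\la),\qquad j\le k-1.\label{pc}
\end{align}
Combining \eqref{pb} and \eqref{pc} with Lemma \ref{alg}(5), we also get
\begin{equation}\label{pd}
H_k(\kappa)\ge F^k-C(\cE+\sqrt{\cE\cD}),\qquad H_{k-1}(\kappa)\le F^{k-1}+C(\cE+\cD).
\end{equation}

We claim that $I\le C$. By \eqref{mink} and \eqref{bounds},
\[
\int|H_j(\kappa)|\le C\int|H_{j-1}(\kappa)|+C\int H_j(\kappa)^-,
\]
where the minus sign denotes the negative part. Induction on $j$, with \eqref{E}, \eqref{pc} and \eqref{pd}, gives $\int|H_k(\kappa)|\le C+C\sqrt{\eps I}$. Now multiply \eqref{pa} by $u$, integrate, and use \eqref{mink} with $j=k+1$. The result is
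\[
cI\le\int(uF-\ell)H_k(\kappa)\,dA+C\eps\le C+C\sqrt{\eps I},
\]
which proves the claim. In particular $\int\sqrt{\cE\cD}\le C\sqrt\eps$.

Now \eqref{mom} follows from \eqref{pd} and \eqref{mink}. By \eqref{var} and \eqref{mink},
\[
v_j'=\frac{n+1-j}{n+1}\int\frac\ell F\big(H_j(\kappa)-FH_{j-1}(\kappa)\big)\,dA,\qquad 1\le j\le n .
\]
So \eqref{pa} and \eqref{pb} give the two inequalities in \eqref{ode}. The formula for $v_0'$ is \eqref{var} with $j=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
A $k$-convex hypersurface is $i$-convex for all $i\le k$. In view of the capillary isoperimetric inequality, it therefore suffices to prove, for each $k$, that
\begin{equation}\label{step}
\V_{k+1,\theta}(\wS)^{n+1-k}\ge\bt\,\V_{k,\theta}(\wS)^{n-k},
\end{equation}
with equality only for caps.

\emph{The inequality.} By Lemma \ref{strict} we may assume that $\Sigma$ is strictly $k$-convex. If $\theta=\pi/2$, reflection gives a closed, star-shaped, strictly $k$-convex $C^2$ hypersurface. Then \eqref{step} follows from \cite[Theorem 2]{GL} by smooth approximation.

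Let $\theta<\pi/2$. For large $T$, run the flow with an $\eps\le T^{-4}$ allowed by Proposition \ref{exist}. By \eqref{mom}, $v_{k+1}\ge0$. So \eqref{ode} gives
\[
\int_0^TI\,dt\le C,\qquad\int_0^T(m_0-v_0)\,dt\le C .
\]
Put $\delta=T^{-1/2}$. There is a time at which $\delta^{-1}I+m_0-v_0\le C\delta$. Since $I\ge0$ and $m_0-v_0\ge-C$, at this time
\[
I\le C\delta,\qquad m_0\le v_0+C\delta .
\]
We evaluate the $m_j$ at this time. By \eqref{ode} and \eqref{mom},
\begin{equation}\label{start}
v_{k+1}(0)\ge m_{k+1}-C\delta,\qquad v_k(0)\le m_k+C\delta .
\end{equation}
By the Cauchy-Schwarz inequality, $m_{j+1}/m_j$ is nondecreasing in $j$. Together with the isoperimetric inequality $v_1^{n+1}\ge\bt v_0^n$, this gives
\[
\frac{m_{k+1}^{n+1-k}}{m_k^{n-k}}=m_k\Big(\frac{m_{k+1}}{m_k}\Big)^{n+1-k}\ge m_0\Big(\frac{m_1}{m_0}\Big)^{n+1}=\frac{v_1^{n+1}}{m_0^n}\ge\bt-C\delta .
\]
Let $T\to\infty$. Then $v_j(0)\to\V_{j,\theta}(\wS)$ by Lemma \ref{initial}, and \eqref{start} yields \eqref{step}.

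\emph{The equality case.} Caps give equality. Conversely, let $\Sigma$ be star-shaped and $k$-convex, with equality in \eqref{step}. Put $r=\V_{k+1,\theta}/\V_{k,\theta}>0$, and let $\Sigma^+$ be the relatively open set where $\kappa\in\Gamma_k$. It is nonempty, since for large $R$ a point of $\Sigma$ farthest from $-RE$ is an interior point with $h>0$.

Small variations with compact support in $\Sigma^+\setminus\p\Sigma$ preserve the hypotheses, and hence \eqref{step}. By \eqref{var}, $H_{k+1}=rH_k$ on $\Sigma^+$. Newton's inequalities then give $H_j\ge rH_{j-1}$, and so $H_j\ge r^j$, for $1\le j\le k$ on $\Sigma^+$. Thus $\Sigma^+$ is closed, and $\Sigma^+=\Sigma$. By \eqref{mink}, $\int\ell(H_k-rH_{k-1})\,dA=0$, so $H_k=rH_{k-1}$ everywhere. Hence $\cD(\kappa)=0$, and $\Sigma$ is totally umbilical by Lemma \ref{alg}(5). It is therefore a spherical cap.
\end{proof}

\section{The Alexandrov-Fenchel inequality for mixed volumes}\label{sec5}

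Let $\theta$, $\Sigma$ and $\KK$ be as in Theorem \ref{thm2}. A function $\phi\in C^2(\Sph^n_\theta)$ is called \emph{capillary} if $\nabla_\mu\phi=\cot\theta\,\phi$ on $\p\Sph^n_\theta$. Put $P\phi=Q^{ij}A[\phi]_{ij}$. We use the following facts from \cite[Lemma 2.7, Proposition 2.9 and Theorem 3.2]{MWWX}. The tensor $Q^{ij}$ is divergence free, and $\mu$ is one of its eigenvectors along the boundary. The operator $P$ is symmetric on capillary functions. Finally, for every capillary $\phi$ and every $K\in\mathcal K_\theta$,
\begin{equation}\label{spec}
\Big(\int_{\Sph^n_\theta}\phi\,Ph_K\Big)^2\ge\int_{\Sph^n_\theta}\phi\,P\phi\ \int_{\Sph^n_\theta}h_KPh_K .
\end{equation}

Following \cite{LL1}, define the signed support function at regular values $y$ of $\nu$ by
\[
U(y)=\sum_{\nu(x)=y}\operatorname{sgn}(\det h(x))\,\ip xy .
\]
By the area formula, $U\in L^1(\Sph^n_\theta)$. Let $\mathfrak m\ge0$ be the image of the measure $H_\KK\,dA$ under $\nu$, and let $h_0(y)=\max_{x\in\wS}\ip xy$.

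\begin{lem}\label{signed}
We have $\int U\,P\phi=\int\phi\,d\mathfrak m$ for every capillary $\phi$. Moreover $U\ge h_0$ almost everywhere on $\Sph^n_\theta$.
\end{lem}

\begin{proof}
Identify $T_x\Sigma$ with $T_{\nu}\Sph^n$, and evaluate $\phi$, its spherical gradient $\bar\nabla\phi$ and $Q=(Q^{ij})$ at $\nu$. The tensors $\operatorname{cof}(h)$ and $Q$ are divergence free on $\Sigma$ and $\Sph^n_\theta$ respectively. Using also $\operatorname{cof}(h)h=(\det h)g$, $\nabla x^T=g-uh$ and $\nabla u=hx^T$, we get
\[
\operatorname{div}_\Sigma\big(\operatorname{cof}(h)\,Q(\phi\,x^T-u\bar\nabla\phi)\big)=\phi H_\KK-u\det h\,P\phi .
\]
Along $\p\Sigma$, the vector $\mu$ is an eigenvector of $h$ and of $Q$, and $\ip x\mu=u\cot\theta$. So the flux through $\p\Sigma$ vanishes. The area formula gives the first claim.

Let $y$ be a regular value in the interior of $\Sph^n_\theta$, and let $\Omega_t=\{x\in\wS:\ip xy\ge t\}$. On the flat face and along the edge of $\wS$, all outer unit normals have last component at most $\cos\theta$. So none of them equals $y$. By Morse theory for manifolds with boundary (after rounding the edge), the homotopy type of $\Omega_t$ changes, as $t$ decreases, only at the points of $\nu^{-1}(y)$. Each such point attaches a cell whose dimension is the number of negative principal curvatures, which is $0$ or $1$.

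Hence the first homology of $\Omega_t$ injects into that of $\wS$, which is trivial. So the Euler characteristic satisfies $\chi(\Omega_t)\ge1$ for $t<h_0(y)$, and $\chi(\wS)=1$. For very negative $t_0$ we conclude that
\[
U(y)=t_0+\int_{t_0}^\infty\chi(\Omega_t)\,dt\ge h_0(y).\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
Let $e^{sP}$ be the heat semigroup of $P$ with the capillary boundary condition. It is symmetric, smoothing and order preserving, and it is strongly continuous on $L^1$ and on $C^0$. The functions $U_s=e^{sP}U$, $s>0$, are capillary. By Lemma \ref{signed}, as $s\to0$,
\begin{gather*}
\int U_s\,PU_s=\int U\,PU_{2s}=\int U_{2s}\,d\mathfrak m\ge\int e^{2sP}h_0\,d\mathfrak m\longrightarrow\int h_0\,d\mathfrak m,\\
\int U_s\,Ph_K\longrightarrow\int U\,Ph_K=\int h_K\,d\mathfrak m=(n+1)V(\wS,K,\KK).
\end{gather*}
Since $h_0(\nu)\ge u$ and $H_\KK\ge0$, we have $\int h_0\,d\mathfrak m\ge(n+1)V(\wS,\wS,\KK)$. Also $\int h_KPh_K=(n+1)V(K,K,\KK)$. Applying \eqref{spec} to $U_s$ and letting $s\to0$ proves the inequality.

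For the last assertion take $K=K_3=\dots=K_{n+1}=\widehat{\cC_\theta}$. Then $h_K(\nu)=\ell$ and $H_\KK=H_{n-1}$, and a vector in $\overline{\Gamma_{n-1}}$ has at most one negative entry. By \eqref{mink}, the inequality becomes $\V_{n,\theta}^2\ge\bt\V_{n-1,\theta}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Dong} G. C. Dong, \emph{Initial and nonlinear oblique boundary value problems for fully nonlinear parabolic equations}, J. Partial Differential Equations Ser. A \textbf{1} (1988), 12--42.

\bibitem{FM} M. Fogagnolo and L. Mazzieri, \emph{A sharp total mean curvature inequality in $\RR^3$}, arXiv:2612.06586.

\bibitem{GaoLi} J. Gao and G. Li, \emph{Alexandrov-Fenchel inequalities for convex anisotropic capillary hypersurfaces in the half-space}, arXiv:2507.04796.

\bibitem{Ger} C. Gerhardt, \emph{Flow of nonconvex hypersurfaces into spheres}, J. Differential Geom. \textbf{32} (1990), 299--314.

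\bibitem{GL} P. Guan and J. Li, \emph{The quermassintegral inequalities for $k$-convex starshaped domains}, Adv. Math. \textbf{221} (2009), 1725--1732.

\bibitem{HWYZ} Y. Hu, Y. Wei, B. Yang and T. Zhou, \emph{A complete family of Alexandrov-Fenchel inequalities for convex capillary hypersurfaces in the half-space}, arXiv:2209.12479.

\bibitem{LL1} J. Li and X. Li, \emph{Minkowski inequality for mean-convex spheres}, arXiv:2612.04335.

\bibitem{LL2} J. Li and X. Li, \emph{Minkowski inequality for surfaces}, arXiv:2612.06212.

\bibitem{Lie} G. M. Lieberman, \emph{Second order parabolic differential equations}, World Scientific, 1996.

\bibitem{Maggi} F. Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

\bibitem{MWWX} X. Mei, G. Wang, L. Weng and C. Xia, \emph{Alexandrov-Fenchel inequalities for convex hypersurfaces in the half-space with capillary boundary II}, arXiv:2408.13655.

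\bibitem{Rosset} S. Rosset, \emph{Normalized symmetric functions, Newton's inequalities, and a new set of stronger inequalities}, Amer. Math. Monthly \textbf{96} (1989), 815--819.

\bibitem{Urb} J. Urbas, \emph{On the expansion of starshaped hypersurfaces by symmetric functions of their principal curvatures}, Math. Z. \textbf{205} (1990), 355--372.

\bibitem{WWX1} G. Wang, L. Weng and C. Xia, \emph{Alexandrov-Fenchel inequalities for convex hypersurfaces in the half-space with capillary boundary}, Math. Ann. \textbf{388} (2024), 2121--2154; arXiv:2206.04639.

\bibitem{WWX2} G. Wang, L. Weng and C. Xia, \emph{A Minkowski-type inequality for capillary hypersurfaces in a half-space}, arXiv:2209.13516.

\bibitem{XZ} G. Xiong and D. Zou, \emph{The equality cases of the Aleksandrov-Fenchel inequality}, arXiv:2612.11359.

\end{thebibliography}

\end{document}
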